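\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\mM}{\mathbb M}
\newcommand{\op}{{\mathsf{op}}}
\newcommand{\one}{_{(1)}}
\newcommand{\two}{_{(2)}}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\begin{document}

\title{Automatic regularity in multiplier Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separability idempotent in the sense of Van Daele is
regular, which settles a problem left open by him. We deduce that every weak
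multiplier Hopf algebra is a weak multiplier bialgebra. For a multiplier Hopf
algebra $A$, we show that the image of the antipode is either contained in $A$
or meets $A$ trivially. In the first case, we prove that every counital linear
map from $A$ to a multiplier Hopf algebra which commutes with the two fusion
maps also commutes with the antipodes, even if it is not dense. Hence a
multiplier Hopf algebra has a regular comultiplication as soon as it contains,
possibly in a corner, a Hopf algebra or a regular multiplier Hopf algebra.
\end{abstract}

\maketitle

\section{Introduction}

The antipode of a Hopf algebra maps the algebra to itself. For a multiplier Hopf
algebra $A$ \cite{VD}, the axioms only produce a map $S$ from $A$ to the
multiplier algebra $\mM(A)$. In other words, they produce a morphism in the
category $\mathcal M$ constructed by B\"ohm and Lack in \cite{BL}; see
\cite{BL:Hopf}. Most of the theory has therefore been developed for
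\emph{regular} multiplier Hopf algebras, in which $S$ is a bijection of $A$. The
same is true of the weak multiplier Hopf algebras of \cite{VDW1}, and of the
separability idempotents of \cite{VD:sep} which describe their base algebras.

Several basic questions have remained open in the absence of regularity. Van
Daele showed in \cite{VD:sep} that separability idempotents are regular in the
finite dimensional, the commutative and the involutive cases, and left open
whether there are any non-regular ones. B\"ohm, G\'omez-Torrecillas and
L\'opez-Centella showed in \cite{BGL} that regular weak multiplier Hopf algebras
are weak multiplier bialgebras, and remarked that one of the counit axioms does
not seem to hold in general. Finally, although an antipode can fail to be
bijective \cite{Takeuchi}, no multiplier Hopf algebra is known in which
$S(A)\not\subseteq A$; see \cite{VD:refl,VD:single} for the search for
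non-regular examples.

We settle the first two questions. Every separability idempotent is regular
(Theorem~\ref{thm:sep}), and every weak multiplier Hopf algebra is a weak
multiplier bialgebra (Theorem~\ref{thm:weak}). The third question we do not
settle, but we show that it can be decided on an arbitrarily small part of $A$.
If one non-zero value of $S$ lies in $A$, then all of them do
(Theorem~\ref{thm:dichotomy}). Moreover, the property $S(A)\subseteq A$ is
transported along any counital linear map which commutes with the fusion maps,
and the map then commutes with the antipodes (Theorem~\ref{thm:morphism}). Such a
map need not satisfy the density condition which is imposed on the morphisms in
\cite{BL}. Both this result and Theorem~\ref{thm:sep} rest on an elementary rank
count, applied to finite dimensional quotients of the algebras involved.

\section{Separability idempotents}

After fixing our conventions, we isolate the rank count and apply it to
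separability idempotents.

\subsection{Conventions}\label{sect:conventions}
We work over a field $k$. Some of the papers we quote are written over the
complex numbers, but the facts we take from them, and their proofs, do not depend
on the field. Algebras need not be unital, but their multiplication $m$ is
non-degenerate. Identity maps and units of multiplier algebras are denoted by
$1$. An algebra has \emph{local units} if any finite subset is fixed by left and
right multiplication with some element. A homomorphism or anti-homomorphism
$\gamma\colon A\to\mM(B)$ is \emph{non-degenerate} if $\gamma(A)B=B=B\gamma(A)$.
It then extends uniquely to $\mM(A)$, and we use the same symbol for the
extension.

The \emph{left leg} of an element $F$ of a tensor product $V\ot W$ is the
smallest subspace $V'\subseteq V$ with $F\in V'\ot W$. The \emph{right leg} is
defined symmetrically. The two legs have the same finite dimension, namely the
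rank of $F$.

\begin{lemma}\label{lem:count}
Let $D$ be a finite dimensional unital algebra and let $F\in D\ot D$ satisfy
$m(F)=1$. Suppose that for every $d\in D$ there is $d'\in D$ with
$F(d\ot 1)=(1\ot d')F$. Then the right leg of $F$ is $D$.
\end{lemma}

\begin{proof}
Let $V$ be the left leg of $F$. The left leg of $F(d\ot 1)$ is $Vd$, and that of
$(1\ot d')F$ is contained in $V$. So $V$ is a right ideal. It contains $m(F)=1$,
hence $V=D$. The right leg has the same dimension as $V$, so it is $D$ as well.
\end{proof}

\subsection{Separability idempotents}\label{sect:sep}
Let $B$ and $C$ be algebras. By \cite[Definition~1.4]{VD:sep}, a
\emph{separability idempotent} is an idempotent $E\in\mM(B\ot C)$ with the
following properties.
\begin{itemize}
\item The elements $E(1\ot c)$ and $(b\ot 1)E$ lie in $B\ot C$, for all $b\in B$
and $c\in C$. The left legs of the former span $B$, and the right legs of the
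latter span $C$.
\item There are non-degenerate anti-homomorphisms $S_B\colon B\to\mM(C)$ and
$S_C\colon C\to\mM(B)$ such that
\begin{equation}\label{eq:sep}
E(b\ot 1)=E(1\ot S_B(b)),\qquad (1\ot c)E=(S_C(c)\ot 1)E .
\end{equation}
\end{itemize}
Then $S_B$ and $S_C$ are injective, $B$ and $C$ have local units, and
\begin{equation}\label{eq:normalized}
m(1\ot S_C)((b\ot 1)E)=b\qquad\text{for all } b\in B;
\end{equation}
see \cite[Propositions 1.3, 1.6 and 1.10]{VD:sep}. The flip of $E$ is a
separability idempotent in $\mM(C^\op\ot B^\op)$, so every statement about $B$
has a counterpart for $C$. As shown in \cite{VD:sep}, the idempotent $E$ is
\emph{regular} precisely when $S_B$ and $S_C$ are anti-isomorphisms $B\to C$ and
$C\to B$.

\begin{theorem}\label{thm:sep}
Every separability idempotent $E\in\mM(B\ot C)$ is regular, and $B$ and $C$ are
direct sums of finite dimensional simple separable algebras.
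\end{theorem}

\begin{proof}
For $b\in B$, the right ideal $bB$ is spanned by the left legs of the elements
$(b\ot 1)E(1\ot c)$. So it is contained in the left leg of $(b\ot 1)E$. Since
$b\in bB$, it follows that $B$ is the union of its finite dimensional right
ideals.

Let $X$ be such a right ideal. Because of the local units it is a right
$\mM(B)$-module. Let $\pi\colon\mM(B)\to D$ be the quotient by its annihilator.
Then $D$ is finite dimensional and $D=\pi(B)$. Choose $y_1,\dots,y_n\in B$ whose
images form a basis of $D$, and let $\xi_1,\dots,\xi_n$ be the coordinate
functionals, regarded as functionals on $B$. Since $D$ acts faithfully on $X$,
each $\xi_i$ is a finite sum of functionals $y\mapsto\omega(xy)$ with $x\in X$.
As $(x\ot 1)E\in B\ot C$, there are therefore $c_i\in C$ with
$(\xi_i\ot 1)(E(1\ot c))=c_ic$ for all $c\in C$. It follows that
$$
(x\ot 1)E=\sum_i xy_i\ot c_i\qquad\text{for all } x\in X .
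$$
In these terms, \eqref{eq:sep} yields the following equalities in $D\ot C$:
\begin{align*}
\sum_i\pi(y_ib)\ot c_i&=\sum_i\pi(y_i)\ot c_iS_B(b),\\
\sum_i\pi(y_i)\ot cc_i&=\sum_i\pi(S_C(c)y_i)\ot c_i .
\end{align*}
Put $F=\sum_i\pi(y_i)\ot\pi S_C(c_i)$. Applying $1\ot\pi S_C$ to these
equalities, we obtain
\begin{align}
F(\pi(b)\ot 1)&=(1\ot\pi S_CS_B(b))F,\label{eq:F1}\\
F(1\ot\pi S_C(c))&=(\pi S_C(c)\ot 1)F.\label{eq:F2}
\end{align}
Also $m(F)=1$, by \eqref{eq:normalized}. By \eqref{eq:F1} and
Lemma~\ref{lem:count}, the right leg of $F$ is $D$. Hence
\begin{equation}\label{eq:onto}
\pi S_C(C)=D .
\end{equation}
Now \eqref{eq:F2} says that $F(1\ot d)=(d\ot 1)F$ for all $d\in D$. Thus $D$ is
separable, and in particular semisimple.

Consequently $B$ is a sum of finite dimensional simple right ideals. Let
$B=\bigoplus_\alpha B_\alpha$ be its decomposition into isotypic components.
These are two-sided ideals, so $B_\alpha B_{\alpha'}=0$ for $\alpha\ne\alpha'$.
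If $X$ is a simple right ideal in $B_\alpha$, then an element of $B_\alpha$ which
annihilates $X$ annihilates $B$, and so is zero. Thus $B_\alpha$ is isomorphic to
the algebra $D$ belonging to $X$, which is finite dimensional, simple and
separable. Symmetrically, $C=\bigoplus_\beta C_\beta$ with summands of the same
kind.

We now have $\mM(B)=\prod_\alpha B_\alpha$. By \eqref{eq:onto}, the composite of
$S_C$ with the projection to any finite subproduct is surjective. Applied to a
single factor $B_\alpha$, this shows that exactly one summand $C_{\beta(\alpha)}$
has a non-zero image in $B_\alpha$, and that it is mapped bijectively onto
$B_\alpha$. Applied to two factors, it shows that $\alpha\mapsto\beta(\alpha)$ is
injective. This map is also surjective, since $S_C$ is injective. Therefore $S_C$
is an anti-isomorphism $C\to B$. The claim about $S_B$ follows symmetrically.
\end{proof}

Under the assumption of regularity, the structure of $B$ and $C$ was determined
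in \cite[Section~4]{VD:sep}, together with a complete description of the possible
idempotents. By Theorem~\ref{thm:sep}, that description covers all separability
idempotents.

\section{Weak multiplier Hopf algebras as weak multiplier bialgebras}

Separability idempotents were introduced in order to describe the element
$\Delta(1)$ of a weak multiplier Hopf algebra. In this section we use
Theorem~\ref{thm:sep} to obtain the counit axiom which was missing in that
theory.

\subsection{Weak multiplier Hopf algebras}\label{sect:weak}
Let $A$ be a weak multiplier Hopf algebra in the sense of
\cite[Definition~1.14]{VDW1}, not assumed to be regular. It has a
comultiplication $\Delta$, a counit $\epsilon$, an antipode $S\colon A\to\mM(A)$
and a canonical idempotent $E\in\mM(A\ot A)$. The \emph{fusion maps}
\begin{equation}\label{eq:fusion}
\begin{aligned}
T_1(a\ot b)&=\Delta(a)(1\ot b)=a\one\ot a\two b,\\
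T_2(b\ot a)&=(b\ot 1)\Delta(a)=ba\one\ot a\two
\end{aligned}
\end{equation}
take values in $A\ot A$; summation is understood. We need the following facts,
for which see \cite{VDW2}.
\begin{enumerate}[(a)]
\item $(\epsilon\ot 1)T_1=m=(1\ot\epsilon)T_2$, and the right legs of the
elements $T_2(b\ot a)$ span $A$.
\item $E\Delta(a)=\Delta(a)$, and $(A\ot A)E=(A\ot A)\Delta(A)$.
\item $(1\ot a)\Delta(c)=(S(a\one)\ot 1)\Delta(a\two c)$ for all $a,c\in A$.
\item The images $B$ and $C$ of the maps $\epsilon_s(a)=S(a\one)a\two$ and
$\epsilon_t(a)=a\one S(a\two)$ are subalgebras of $\mM(A)$, called the
\emph{base algebras}. We have $\Delta(yc)=(1\ot y)\Delta(c)$ for $y\in B$ and
$c\in A$.
\item $E$ is a separability idempotent in $\mM(B\ot C)\subseteq\mM(A\ot A)$, and
$S_B$ and $S_C$ are the restrictions of the extension of $S$ to $\mM(A)$.
\end{enumerate}
The proof of \cite[Theorem~2.9]{BGL} shows that $A$ satisfies all axioms of a
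weak multiplier bialgebra \cite[Definition~2.1]{BGL}, with the possible exception
of
\begin{equation}\label{eq:missing}
(\epsilon\ot 1)((a\ot b)E(1\ot c))=(\epsilon\ot 1)((a\ot b)\Delta(c)) .
\end{equation}
By \cite[Proposition~2.6]{BGL}, this is equivalent to
$\epsilon(ab\one)\epsilon(b\two c)=\epsilon(abc)$.

\begin{theorem}\label{thm:weak}
Every weak multiplier Hopf algebra is a weak multiplier bialgebra. Its canonical
idempotent is regular, so that its antipode restricts to anti-isomorphisms
between the base algebras.
\end{theorem}

\begin{proof}
The second assertion is Theorem~\ref{thm:sep}, applied to (e). It remains to
prove \eqref{eq:missing}.

Let $a\in A$ and put $y=\epsilon_s(a)$. By (c), (a) and (d), for all $c,d\in A$,
$$
(1\ot\epsilon)((d\ot a)\Delta(c))=dS(a\one)a\two c=dyc
=(1\ot\epsilon)((d\ot y)\Delta(c)).
$$
Since the right legs of the elements $(d\ot 1)\Delta(c)$ span $A$, we conclude
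that $\epsilon(az)=\epsilon(yz)$ for all $z\in A$. By Theorem~\ref{thm:sep} there
is $x_a\in C$ with $y=S(x_a)$. Then $(y\ot 1)E=(1\ot x_a)E$, and so by (b) and
(a),
$$
(\epsilon\ot 1)((a\ot 1)T_1(d\ot c))
=(\epsilon\ot 1)((y\ot 1)T_1(d\ot c))=x_adc .
$$
Cancelling $c$ gives $(\epsilon\ot 1)T_2(a\ot d)=x_ad$ for all $d\in A$.

Now use (b) to write $(a\ot b)E=\sum_i(a_i\ot b_i)\Delta(d_i)$. Then
$(a\ot b)\Delta(c)=\sum_i(a_i\ot b_i)\Delta(d_ic)$, and both sides of
\eqref{eq:missing} are equal to $\sum_i b_ix_{a_i}d_ic$.
\end{proof}

\section{The image of the antipode}

We now turn to multiplier Hopf algebras, and show that whether $S$ maps $A$ into
$A$ is decided by any one non-zero value of $S$.

\subsection{Multiplier Hopf algebras}\label{sect:mha}
A \emph{multiplier Hopf algebra} \cite{VD} is a non-zero algebra $A$ with a
homomorphism $\Delta\colon A\to\mM(A\ot A)$ for which the fusion maps
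\eqref{eq:fusion} are bijections of $A\ot A$, and $T_2\ot 1$ commutes with
$1\ot T_1$. There are then a counit $\epsilon\colon A\to k$, which is a non-zero
homomorphism satisfying $(\epsilon\ot 1)T_1=m=(1\ot\epsilon)T_2$, and an antipode
$S\colon A\to\mM(A)$, which is the anti-homomorphism given by
\begin{equation}\label{eq:S}
S(a)b=(\epsilon\ot 1)T_1^{-1}(a\ot b),\qquad
bS(a)=(1\ot\epsilon)T_2^{-1}(b\ot a).
\end{equation}
They satisfy
\begin{equation}\label{eq:inverse}
(c\ot 1)T_1^{-1}(a\ot d)=ca\one\ot S(a\two)d,\qquad
ca\one S(a\two)=\epsilon(a)c ;
\end{equation}
see \cite{VD,BL:Hopf}. The algebra $A$ has local units \cite{VDV}. The maps
$\Delta$, $\epsilon$ and $S$ are non-degenerate. The extension of $\Delta$ to
$\mM(A)$ is coassociative and counital, and
\begin{equation}\label{eq:flip}
\Delta S=(S\ot S)\Delta^\op ;
\end{equation}
see \cite[Propositions 3.6 and 3.7]{VDW1} for the statements about $S$. Reversing
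both the multiplication and the comultiplication gives a multiplier Hopf algebra
with the same antipode, in which the roles of $T_1$ and $T_2$ are exchanged. This
is the symmetry we appeal to below.

Since $T_1((a\ot 1)z)=\Delta(a)T_1(z)$ for $z\in A\ot A$, the first equality in
\eqref{eq:inverse} yields the well-known formula
\begin{equation}\label{eq:T4}
\Delta(a)(b\ot d)=T_1(ab\one\ot S(b\two)d).
\end{equation}

\begin{theorem}\label{thm:dichotomy}
For a multiplier Hopf algebra $A$, the following are equivalent.
\begin{enumerate}[(i)]
\item $S(A)\subseteq A$.
\item The comultiplication is \emph{regular}; that is, $\Delta(a)(b\ot 1)$ and
$(1\ot b)\Delta(a)$ lie in $A\ot A$ for all $a,b\in A$.
\item For some $a,b\in A$, one of $\Delta(a)(b\ot 1)$ and $(1\ot b)\Delta(a)$ is
a non-zero element of $A\ot A$.
\item $S(A)\cap A\ne 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $\Delta(a)(b\ot 1)=T_1(ab\one\ot S(b\two))$ by \eqref{eq:T4}.
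This and the symmetric formula give (ii). Since $\Delta$ is non-degenerate, (ii)
implies (iii).

Assume (iii). By symmetry we may suppose that $z=\Delta(a)(b\ot 1)$ is a non-zero
element of $A\ot A$. The map $T_1$ commutes with right multiplication by
$1\ot d$, so \eqref{eq:T4} shows that $T_1^{-1}(z)=ab\one\ot S(b\two)$ in
$A\ot\mM(A)$. This is a non-zero element of both $A\ot A$ and $A\ot S(A)$, which
proves (iv).

Finally, suppose that $v=S(a)$ is a non-zero element of $A$, and let $b\in A$. By
\eqref{eq:flip},
$$
\Delta(v)(1\ot S(b))=S(a\two)\ot S(ba\one).
$$
This lies in $\mM(A)\ot W$ for some finite dimensional $W\subseteq\mM(A)$. On the
other hand, $(c\ot 1)\Delta(v)\in A\ot A$ for every $c\in A$. Hence
$$
(c\ot 1)\Delta(v)(1\ot S(b))\in A\ot(A\cap W)\qquad\text{for all } c\in A.
$$
Let $e\in A$ be a local unit for $A\cap W$. Then $\Delta(v)(1\ot S(b)(1-e))=0$,
and so $T_1(v\ot S(b)(1-e)d)=0$ for all $d\in A$. As $T_1$ is injective and
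$v\ne 0$, we conclude that $S(b)=S(b)e\in A$.
\end{proof}

Borrowing a term used in \cite{VD:sep} for separability idempotents, we call $A$
\emph{semi-regular} if these conditions hold. In the notation of \cite{BL},
condition (i) says that the antipode is of the form $s^\#$ for a multiplicative
map $s\colon A^\op\to A$. Hopf algebras and regular multiplier Hopf algebras are
semi-regular.

\begin{corollary}\label{cor:criteria}
A multiplier Hopf algebra is semi-regular if it has a non-zero central element, a
non-zero element $a$ with $\Delta(a)=\Delta^\op(a)$, or a non-zero finite
dimensional one-sided ideal.
\end{corollary}

\begin{proof}
We check Theorem~\ref{thm:dichotomy}~(iii). Let $a$ and $b$ be non-zero. If $b$
is central, then $\Delta(a)(b\ot 1)=T_2(b\ot a)$. If $\Delta(a)=\Delta^\op(a)$,
then $\Delta(a)(b\ot 1)$ is the flip of $T_1(a\ot b)$. In the last case we may
suppose by symmetry that $b$ lies in a finite dimensional left ideal. If $e\in A$
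is a local unit for this ideal, then $\Delta(a)(b\ot 1)=T_2(e\ot a)(b\ot 1)$.
This is non-zero for some $a$, since $\Delta$ is non-degenerate.
\end{proof}

The next two paragraphs prepare for the study of morphisms. They apply to any
multiplier Hopf algebra $A$.

\subsection{Legs and slices}\label{sect:legs}
A linear functional on $\mM(A)$ is \emph{reduced} if it is a finite sum of
functionals $y\mapsto\omega(cyd)$, with $c,d\in A$ and $\omega$ a functional on
$A$. For a reduced $\xi$ and $z\in\mM(A\ot A)$, the \emph{slices} $(\xi\ot 1)z$
and $(1\ot\xi)z$ are well-defined elements of $\mM(A)$. The slices of either kind
determine $z$.

For $a\in A$, let $L(a)$ be the sum of the left legs of all $T_1(a\ot d)$, and
let $R(a)$ be the sum of the right legs of all $T_2(c\ot a)$. From
$(c\ot 1)T_1(a\ot d)=T_2(c\ot a)(1\ot d)$ and the existence of local units, we
see that
\begin{itemize}
\item $cL(a)$ is the left leg of $T_2(c\ot a)$, and
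\item $R(a)d$ is the right leg of $T_1(a\ot d)$.
\end{itemize}
In particular these spaces are finite dimensional. The space $R(a)$ consists of
the slices $(\xi\ot 1)\Delta(a)$. Since $\Delta$ is non-degenerate, the
convolution product of reduced functionals is reduced. So coassociativity gives
$R(c)\subseteq R(a)$ for $c\in R(a)$.

\begin{lemma}\label{lem:transport}
Let $a\in A$ and $v\in\mM(A)$, and suppose that $(a\ot 1)\Delta(v)$ is a finite
sum $\sum_i a_i\ot v_i$ in $A\ot\mM(A)$. Then
$$
\Delta(a)(v\ot 1)=\sum_i\Delta(a_i)(1\ot S(v_i))
\qquad\text{and}\qquad
L(a)v\subseteq\sum_i L(a_i).
$$
\end{lemma}

\begin{proof}
For $b\in A$ we have $T_2(a\ot vb)=\sum_i a_ib\one\ot v_ib\two$. Using
\eqref{eq:T4} twice,
$$
\Delta(a)(vb\ot d)=\sum_iT_1(a_ib\one\ot S(b\two)S(v_i)d)
=\sum_i\Delta(a_i)(b\ot S(v_i)d).
$$
This proves the first claim. It follows that
$T_1(a\ot d)(v\ot 1)=\sum_iT_1(a_i\ot S(v_i)d)$, which gives the second.
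\end{proof}

\section{Morphisms}

In \cite[Section~6]{BL}, a multiplicative map $g\colon A_0\to A$ which is dense,
in the sense that $g(A_0)A=A=Ag(A_0)$, is shown to be a morphism of multiplier
bimonoids exactly when it commutes with $\epsilon$ and $T_1$. Density excludes
maps as basic as the extension by zero of finitely supported functions from a
subgroup to a group. We now drop it.

\begin{definition}
A \emph{fusion morphism} between multiplier Hopf algebras is a linear map
$g\colon A_0\to A$ such that $\epsilon g=\epsilon$ and
$T_i(g\ot g)=(g\ot g)T_i$ for $i=1,2$.
\end{definition}

\begin{theorem}\label{thm:morphism}
Let $g\colon A_0\to A$ be a fusion morphism, and suppose that $A_0$ is
semi-regular. Then $Sg=gS$, and $A$ is semi-regular.
\end{theorem}

The proof occupies the next four paragraphs, throughout which $g$ is as in the
theorem and $K=g(A_0)$. Since $m=(\epsilon\ot 1)T_1$, the map $g$ is
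multiplicative. So $K$ is a subalgebra with local units on which $\epsilon$ is
non-zero, and $T_i(K\ot K)=K\ot K$. By \eqref{eq:S},
\begin{equation}\label{eq:corner}
S(g(a))b=g(S(a))b,\qquad bS(g(a))=bg(S(a))\qquad(a\in A_0,\ b\in K).
\end{equation}
In particular $S(K)K=K=KS(K)$. If $g$ is dense, then \eqref{eq:corner} already
gives $Sg=gS$. The problem in general is to show that $S(g(a))$ has no further
part, invisible to $K$. We begin by constructing the support of $K$.

\begin{lemma}\label{lem:support}
There is an idempotent $p\in\mM(A)$ such that $pA=KA$ and $Ap=AK$. It satisfies
$$
\Delta(p)(1\ot p)=p\ot p=(p\ot 1)\Delta(p)
\qquad\text{and}\qquad S(p)p=p=pS(p).
$$
\end{lemma}

\begin{proof}
Fix $a_0\in A_0$ with $\epsilon(a_0)=1$ and put $a=g(a_0)$. Let $f\in A$. The
space $W=fL(a)\cap AK$ is finite dimensional, so there is $e\in A_0$ with
$wg(e)=w$ for all $w\in W$. By Theorem~\ref{thm:dichotomy} for $A_0$, we can
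write $\Delta(a_0)(e\ot 1)=\sum_i r_i\ot s_i$ in $A_0\ot A_0$. Then
\eqref{eq:inverse} gives
$$
T_1^{-1}(a_0\ot b)(e\ot 1)=\sum_i r_i\ot S(s_i)b\qquad\text{for all } b\in A_0.
$$
The element $(f\ot 1)T_1^{-1}(a\ot g(b))=fa\one\ot S(a\two)g(b)$ lies in
$fL(a)\ot A$ and in $fK\ot K$, hence in $W\ot A$. So it is unchanged by right
multiplication with $g(e)\ot 1$, and therefore
$$
fa\one\ot S(a\two)g(b)=\sum_i fg(r_i)\ot g(S(s_i)b).
$$
Applying $m$, we get $fg(b)=fug(b)$, where $u=g(\sum_i r_iS(s_i))\in K$ does not
depend on $b$.

Thus there is an element $fp\in AK$ such that $(fp)b=fb$ for all $b\in K$. It is
unique, since $K$ has local units. Symmetrically, there is a unique $pf\in KA$
such that $b(pf)=bf$ for all $b\in K$. Since $(fp)f'=(fp)(pf')=f(pf')$, this
defines a multiplier $p$. By construction it is idempotent, $pA=KA$, $Ap=AK$, and
$pb=b=bp$ for $b\in K$.

The space $K\ot K$ is spanned by the elements $\Delta(b)(1\ot b')$ with
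$b,b'\in K$, and left multiplication by $\Delta(p)$ fixes them. So
$\Delta(p)(p\ot p)=p\ot p$. Since these elements lie in $K\ot K$, we also have
$\Delta(b)((1-p)\ot b')=0$. Using $Ap=AK$, $pA=KA$ and the non-degeneracy of
$\Delta$, we get $\Delta(p)((1-p)\ot p)=0$. Together these give
$\Delta(p)(1\ot p)=p\ot p$. Finally, $S(p)S(b)=S(bp)=S(b)$ for $b\in K$, and
$pA=S(K)KA$, so $S(p)p=p$. The remaining equalities follow symmetrically.
\end{proof}

The goal is to improve $S(p)p=p$ to $S(p)=p$. To this end consider the unital
subalgebras
\begin{align*}
B&=\{y\in\mM(A)\mid(p\ot 1)\Delta(y)=p\ot y\},\\
C&=\{c\in\mM(A)\mid\Delta(c)(1\ot p)=c\ot p\}.
\end{align*}
In the case of a subgroup, they are the algebras of functions on the two coset
spaces. Both contain $p$.

\begin{lemma}\label{lem:cosets}
The following hold.
\begin{enumerate}[(i)]
\item $(1\ot\xi)\Delta(p)\in B$ and $(\xi\ot 1)\Delta(p)\in C$ for every reduced
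functional $\xi$.
\item $S(B)\subseteq C$ and $S(C)\subseteq B$.
\item $cp=\epsilon(c)p$ for $c\in C$.
\item $\Delta(p)(y\ot 1)=\Delta(p)(1\ot S(y))$ for $y\in B$.
\item Every element of $A$ lies in a finite dimensional right $B$-submodule of
$A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By coassociativity and Lemma~\ref{lem:support},
$$
(p\ot 1\ot 1)(\Delta\ot 1)\Delta(p)=(1\ot\Delta)((p\ot 1)\Delta(p))
=p\ot\Delta(p).
$$
Applying $1\ot 1\ot\xi$ gives the first claim, and the second is symmetric.

(ii) For $y\in B$, \eqref{eq:flip} gives $\Delta(S(y))(1\ot S(p))=S(y)\ot S(p)$.
Multiplying on the right by $1\ot p$ and using $S(p)p=p$, we get $S(y)\in C$. The
second inclusion is symmetric.

(iii) Apply $\epsilon\ot 1$ to the equation defining $C$.

(iv) If $a\in Ap$ and $y\in B$, then $(a\ot 1)\Delta(y)=a\ot y$. By
Lemma~\ref{lem:transport},
\begin{equation}\label{eq:stable}
\Delta(a)(y\ot 1)=\Delta(a)(1\ot S(y))\qquad\text{and}\qquad L(a)y\subseteq L(a).
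\end{equation}
The first of these gives (iv), since $\Delta$ is non-degenerate.

(v) Choose $a\in K$ with $\epsilon(a)=1$. Since $K=KS(K)$ and $K$ has local
units, there is $b\in K$ with $aS(b)=a$. Let $c\in R(a)$. By \eqref{eq:flip},
$$
(a\ot 1)\Delta(S(c))=(aS(b)\ot 1)\Delta(S(c))=aS(c\two b)\ot S(c\one).
$$
The right leg of $c\one\ot c\two b$ is $R(c)b\subseteq R(a)b$. The latter space
is the right leg of $T_1(a\ot b)$, so it is contained in $K$. Thus
$(a\ot 1)\Delta(S(c))$ lies in $K\ot\mM(A)$, and Lemma~\ref{lem:transport} gives
$$
L(a)S(R(a))\subseteq\sum_{a'\in K}L(a').
$$
For any $f\in A$ we therefore have
$$
f=fa\one S(a\two)\in fL(a)S(R(a))\subseteq\sum_{a'\in K}fL(a').
$$
Each $fL(a')$ is finite dimensional by Paragraph~\ref{sect:legs}, and is a right
$B$-module by \eqref{eq:stable}.
\end{proof}

\begin{proposition}\label{prop:Sp}
The idempotent $p$ satisfies $S(p)=p$.
\end{proposition}

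\begin{proof}
Fix $a\in K$ with $\epsilon(a)=1$. Let $X$ be a finite dimensional right
$B$-submodule of $A$ which contains $a$, and let $\pi\colon B\to D$ be the
quotient by the annihilator of $X$. Both $p$ and $S(p)$ lie in $B$. By
Lemma~\ref{lem:cosets}~(v), it suffices to prove $\pi S(p)=\pi(p)$ for every such
$X$.

Choose $y_1,\dots,y_n\in B$ whose images form a basis of $D$. The coordinate
functionals, regarded as functionals on $B$, are finite sums of functionals
$y\mapsto\omega(xy)$ with $x\in X$. Since there is a local unit for $X$, they are
the restrictions of reduced functionals $\xi_1,\dots,\xi_n$. Put
$c_i=(\xi_i\ot 1)\Delta(p)$, which lies in $C$ by Lemma~\ref{lem:cosets}~(i).
Then
\begin{equation}\label{eq:finite}
(x\ot 1)\Delta(p)=\sum_i xy_i\ot c_i\qquad\text{for all } x\in X.
\end{equation}
Indeed, let $\eta$ be reduced and put $y=(1\ot\eta)\Delta(p)\in B$. Applying
$1\ot\eta$ turns the two sides into $xy$ and $\sum_i\xi_i(y)xy_i$, which are
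equal.

By Lemma~\ref{lem:cosets}~(ii) we can form the element
$$
F=\sum_i\pi(y_i)\ot\pi S(c_i)\in D\ot D .
$$
We check the hypotheses of Lemma~\ref{lem:count}. For $y\in B$, it follows from
\eqref{eq:finite} and Lemma~\ref{lem:cosets}~(iv) that
$$
\sum_i\pi(y_iy)\ot c_i=\sum_i\pi(y_i)\ot c_iS(y)
$$
in $D\ot C$. Applying $1\ot\pi S$ gives $F(\pi(y)\ot 1)=(1\ot\pi S^2(y))F$. Next,
since $a=pa$, we have $xa\one\ot a\two=\sum_i xy_ia\one\ot c_ia\two$ for
$x\in X$. Applying $m(1\ot S)$ and using \eqref{eq:inverse}, we get
$x=\sum_i xy_iS(c_i)$. Thus $m(F)=1$.

By Lemma~\ref{lem:count}, $\pi S(C)=D$. So there is $c\in C$ with
$\pi S(c)=\pi(p)$. By Lemma~\ref{lem:support} and Lemma~\ref{lem:cosets}~(iii),
$$
\pi(p)=\pi(S(p)p)=\pi(S(p)S(c))=\pi S(cp)=\epsilon(c)\,\pi S(p).
$$
Both $p$ and $S(p)$ fix the non-zero element $a$ of $X$, since
$aS(p)=apS(p)=ap=a$. Hence $\epsilon(c)=1$.
\end{proof}

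\subsection{Proof of Theorem~\ref{thm:morphism}}
Let $a\in A_0$. Since $g(a)=pg(a)$, Proposition~\ref{prop:Sp} gives
$S(g(a))=S(g(a))S(p)=S(g(a))p$. By \eqref{eq:corner} and $pA=KA$, the last
expression is equal to $g(S(a))p=g(S(a))$. Thus $Sg=gS$. In particular $S(K)$ is
contained in $A$, and it is non-zero because $S(K)K=K$. By
Theorem~\ref{thm:dichotomy}, $A$ is semi-regular. \qed

\begin{corollary}\label{cor:grouplike}
Let $h$ be a non-zero idempotent in a multiplier Hopf algebra $A$, such that
$\Delta(h)(1\ot h)=h\ot h=(h\ot 1)\Delta(h)$. Then $S(h)=h$, and $A$ is
semi-regular.
\end{corollary}

\begin{proof}
Applying $\epsilon\ot 1$ to the first equality gives $\epsilon(h)=1$. So
$1\mapsto h$ defines a fusion morphism $k\to A$.
\end{proof}

Landstad and Van Daele proved $S(h)=h$ for self-adjoint group-like projections in
a multiplier Hopf $*$-algebra with a positive integral
\cite[Proposition~1.6]{LVD}; for related results on locally compact quantum
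groups see \cite{KKS,FK}. The use of the legs of $\Delta(h)$ as functions on
coset spaces also comes from \cite{LVD}, and $\Delta(h)$ is viewed as a
separability idempotent in \cite{VD:sep} when $h$ is a normalized cointegral. In
our argument the rank count takes the place of the integral, the involution and
regularity.

\begin{example}
In the absence of density, compatibility with $T_1$ alone is not enough. Suppose
that the characteristic of $k$ is not $2$, and consider Sweedler's Hopf algebra.
It is generated by a group-like element $u$ and an element $x$, with $u^2=1$,
$x^2=0$, $ux=-xu$ and $\Delta(x)=x\ot 1+u\ot x$. For $y=u+x$ we have $y^2=1$ and
$\Delta(y)=u\ot y+x\ot 1$. So the idempotent $h=\frac12(1+y)$ satisfies
$\epsilon(h)=1$ and $\Delta(h)(1\ot h)=h\ot h$. However,
$S(h)=\frac12(1+u-ux)\ne h$.
\end{example}

\subsection{What remains open}
We have not proved that every multiplier Hopf algebra over a field is
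semi-regular, and we know no counterexample. By Theorem~\ref{thm:morphism}, a
counterexample would admit no fusion morphism from a Hopf algebra, from a regular
multiplier Hopf algebra, or from any of the algebras in
Corollary~\ref{cor:criteria}.

In the generality of \cite{BL}, the answer is negative. Let $\mathcal C$ be the
symmetric monoidal category of vector spaces and \emph{surjective} linear maps.
Each morphism $X\to Y$ is the coequalizer of the two projections
$X\times_YX\to X$, and this coequalizer is preserved by tensoring. So the
standing assumptions of \cite{BL} hold, with $\mathcal Q$ the class of all
morphisms. Through $T_1$, $T_2$ and $\epsilon$, any Hopf algebra is a multiplier
Hopf monoid in $\mathcal C$ with a non-degenerate multiplication. Its antipode is
of the form $s^\#$ only if $S$ is surjective, and this fails for the free Hopf
algebra on the coalgebra of $2\times 2$ matrices \cite{Takeuchi}. A positive
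answer over a field would therefore have to use more than those assumptions.

\end{document}
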